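\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Cor}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Sharp Kernel Estimates]
{Sharp Estimates for Kernels of Neumann Series and Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an integral operator on $L^2(\omega)$ whose kernel $K$ is the reciprocal of a quasi-metric with constant $\kappa$, and let $K_j$ be the kernel of $T^j$. Frazier, Nazarov and Verbitsky proved that
\[ \sum_{j=1}^\infty K_j(x,y)\le K(x,y)\,e^{C K_2(x,y)/K(x,y)} \]
when $\|T\|<1$. We find, for every $\kappa$, the exact order of the best constant $C$ as a function of $\eps=1-\|T\|$. It is $\eps^{-1}$ for $1\le\kappa<4$, $\eps^{-1}\log(e/\eps)$ for $\kappa=4$, and $\eps^{-\frac12\log_2\kappa}$ for $\kappa>4$. The upper bound follows from an estimate with a variable spectral gap. That estimate also applies when $\|T\|=1$, and for $\kappa<4$ it gives a necessary and sufficient condition for the series to converge.

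We also determine the order of the best constant for Green's functions of $(-\triangle)^{\alpha/2}-q$ on $\R^n$, on half-spaces, and on bounded $C^{1,1}$ domains. For the Laplacian on $\R^n$ the growth rate changes at $n=5$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We study the size of the kernel of $(I-T)^{-1}$ for positive integral operators
\[ Tg(x)=\int_\Omega K(x,y)g(y)\,d\omega(y) \]
whose norm $\|T\|$ on $L^2(\omega)$ is close, or equal, to $1$. Here $(\Omega,\omega)$ is a $\sigma$-finite measure space and $K:\Omega\times\Omega\to(0,\infty]$ is measurable and symmetric. Put $K_1=K$ and
\[ K_{j+1}(x,y)=\int_\Omega K_j(x,z)K(z,y)\,d\omega(z),\qquad H(x,y)=\sum_{j=1}^\infty K_j(x,y). \]
Pointwise estimates for $H$ are always stated at pairs with $K(x,y)<\infty$.

The kernel $K$ is called \emph{quasi-metric} with constant $\kappa\ge 1/2$ if $d=1/K$ satisfies
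\begin{equation}\label{qm}
d(x,y)\le\kappa\,(d(x,z)+d(z,y)),\qquad x,y,z\in\Omega .
\end{equation}
For such kernels, Frazier, Nazarov and Verbitsky \cite[Theorem 1.1]{FNV} proved that if $\|T\|<1$, then
\begin{equation}\label{fnv}
K e^{cK_2/K}\le H\le K e^{CK_2/K},
\end{equation}
where $c=c(\kappa)>0$ and $C$ depends on $\kappa$ and $\|T\|$. For $0<\lambda<1$, let $C(\kappa,\lambda)$ be the least $C$ for which the upper estimate holds for all $(\Omega,\omega)$ and all quasi-metric kernels with constant $\kappa$ such that $\|T\|\le\lambda$. Our main result determines this quantity up to a factor independent of $\lambda$.

\begin{Thm}\label{main}
For all $0<\lambda<1$,
\[
C(\kappa,\lambda)\approx
\begin{cases}
\log\dfrac{e}{1-\lambda}, & \frac12\le\kappa<1,\\[2.5mm]
\dfrac1{1-\lambda}, & 1\le\kappa<4,\\[2.5mm]
\dfrac1{1-\lambda}\,\log\dfrac{e}{1-\lambda}, & \kappa=4,\\[2.5mm]
(1-\lambda)^{-\frac12\log_2\kappa}, & \kappa>4,
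\end{cases}
\]
where the constants of equivalence depend only on $\kappa$.
\end{Thm}

Tracking the constants in the proof in \cite{FNV} gives a bound of order $(1-\lambda)^{-6-4\log_2\kappa}$ for $\kappa\ge1$. Before \cite{FNV}, estimates of the form (\ref{fnv}) were known under stronger hypotheses \cite{FV1}, and Hansen \cite{H} had studied when $H\approx K$. Grigor'yan and Verbitsky \cite{GV} later sharpened the lower estimate and extended it to kernels satisfying a weak domination principle; see also \cite{GH}. Quasi-metric kernels have since been applied to gauges \cite{FV2} and to the comparison of Green's functions \cite{GP}. To our knowledge, the upper estimate in (\ref{fnv}) has not been improved until now. We do not optimize the dependence on $\kappa$ of the constants of equivalence in Theorem \ref{main}.

It is convenient to replace $\kappa$ by a parameter that is unaffected when $K$ is replaced by a comparable kernel. We say that $K$ has \emph{exponent} $s\ge1$, with constant $A\ge1$, if
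\begin{equation}\label{chain}
d(z_0,z_N)^{1/s}\le A\sum_{i=1}^N d(z_{i-1},z_i)^{1/s}
\end{equation}
for all $N\ge1$ and $z_0,\dots,z_N\in\Omega$. By Frink's lemma (Lemma \ref{frink}), a quasi-metric kernel with constant $\kappa\ge1$ has exponent $s=1+\log_2\kappa$, with $A=4$. For $0<\eps\le1$ set
\[
\Lambda_s(\eps)=\begin{cases}
\eps^{-1}, & 1\le s<3,\\
\eps^{-1}\log(e/\eps), & s=3,\\
\eps^{-(s-1)/2}, & s>3.
\end{cases}
\]
We call a measurable function $\eps:\Omega\to(0,1]$ a \emph{gap function} for $T$ if
\begin{equation}\label{gap}
\int_\Omega g\,Tg\,d\omega\le\int_\Omega(1-\eps)\,g^2\,d\omega\qquad\text{for all } 0\le g\in L^2(\omega).
\end{equation}
If $\|T\|\le\lambda<1$, the constant $1-\lambda$ is a gap function. A gap function need not be bounded away from zero, so the next theorem also applies to operators of norm $1$.

\begin{Thm}\label{vargap}
Suppose that $K$ has exponent $s$ with constant $A$, and that $\eps$ is a gap function for $T$. Define
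\begin{align*}
W(x,y)&=\int_\Omega\frac{K(x,z)K(z,y)}{K(x,y)}\,\frac{d\omega(z)}{\eps(z)},\\
U(x,y)&=\int_\Omega\frac{K(x,z)K(z,y)}{K(x,y)}\,\Lambda_s(\eps(z))\,d\omega(z).
\end{align*}
Then there is $C=C(s,A)$ such that
\begin{equation}\label{varest}
H\le K\left(1+CWe^{CU}\right)\le Ke^{2CU}.
\end{equation}
\end{Thm}

For $s<3$ this gives a necessary and sufficient condition for $H(x,y)<\infty$, with no assumption on $\|T\|$ (Corollary \ref{critical}). For $s\ge3$ we obtain only a sufficient condition.

Let $m:\Omega\to(0,\infty)$ be measurable. Replacing $K$ and $\omega$ by
\begin{equation}\label{modify}
\frac{K(x,y)}{m(x)m(y)}\qquad\text{and}\qquad m^2\,d\omega
\end{equation}
divides every $K_j(x,y)$ by $m(x)m(y)$, and transforms $T$ by the unitary map $g\mapsto g/m$. Thus $H/K$, $K_2/K$, $\|T\|$, $U$, $W$ and the class of gap functions do not change. Our upper estimates therefore hold for the \emph{quasi-metrically modifiable} kernels of \cite{FNV}, that is, those which become quasi-metric after a change (\ref{modify}).

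We apply these results to the operator $(-\triangle)^{\alpha/2}-q$ in a domain $\Omega\subseteq\R^n$, $n\ge2$, where $0\le q\in L^1_{loc}(\Omega)$. Take $d\omega=q\,dx$, and let $K=G$ be the Green's kernel of $(-\triangle)^{\alpha/2}$ in $\Omega$. Then $\mathcal G=\sum_{j\ge1}G_j$ is the minimal Green's function of the Schr\"odinger operator. Let $C_\Omega(\lambda)$ be the least $C$ such that
\begin{equation}\label{green}
\mathcal G(x,y)\le G(x,y)\,e^{CG_2(x,y)/G(x,y)},\qquad x\ne y,
\end{equation}
for all $q$ with $\|T\|\le\lambda$.

\begin{Thm}\label{schr}
In each of the following cases, $C_\Omega(\lambda)\approx\Lambda_s(1-\lambda)$ for $0<\lambda<1$, with constants depending only on $\Omega$ and $\alpha$.

{\rm (1)} $\Omega=\R^n$, $0<\alpha\le n-1$, and $s=n-\alpha$.

{\rm (2)} $\Omega$ is a half-space or a bounded $C^{1,1}$ domain, $0<\alpha\le2$, $\alpha<n$, and $s=n$.
\end{Thm}

For $\alpha=2$, the ratio $\mathcal G/G$ is the conditional gauge of Brownian motion, and (\ref{green}) bounds the exponential moment of $\int q(X_t)\,dt$ in terms of its mean. With $\eps=1-\lambda$, the best constant on $\R^n$ has order $\eps^{-1}$ for $n=3,4$, order $\eps^{-1}\log(e/\eps)$ for $n=5$, and order $\eps^{-(n-3)/2}$ for $n\ge6$. On a bounded $C^{1,1}$ domain the order is $\eps^{-1}\log(e/\eps)$ for $n=3$ and $\eps^{-(n-1)/2}$ for $n\ge4$.

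The proof in \cite{FNV} estimates chains of points one at a time. From it we keep the use of a power of a metric, of the ratio $d(x,z)/d(y,z)$ as a coordinate, and of the function $\sqrt{K(x,z)K(z,y)}$. We replace the analysis of chains by a weighted $L^2$ estimate, in the manner of Combes and Thomas \cite{CT} and Agmon \cite{Ag}. The main point is the choice of the weight, which is held constant where a one-dimensional maximal function is large. The extremal examples are potentials $a|x|^{-\alpha}$ on thin cones. The change of behavior at $s=3$ is akin to the one at dimension four for coupling constant thresholds \cite{KS}.

Theorem \ref{vargap} is proved in Section \ref{upper}, and Theorems \ref{main} and \ref{schr} in Section \ref{sharp}. Section \ref{further} treats the critical case, the equation $u=Tu+1$, and the role of the quasi-metric hypothesis.

\section{Upper Estimates for Kernels of Neumann Series}\label{upper}

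The first lemma is due to Frink \cite{Fr}. We recall the proof, since our $d$ need not vanish on the diagonal.

\begin{Lemma}\label{frink}
If (\ref{qm}) holds with $\kappa\ge1$, then (\ref{chain}) holds with $s=1+\log_2\kappa$ and $A=4$.
\end{Lemma}

\begin{proof}
The function $p=d^{1/s}$ satisfies $p(x,y)\le2\max(p(x,z),p(z,y))$. Put $p_i=p(z_{i-1},z_i)$ and $P=p(z_0,z_N)$. We show by induction on $N\ge2$ that $P\le2\sum_{i=1}^{N-1}(p_i+p_{i+1})$. This is clear if $P\le2p_1$ or $P\le2p_N$, which covers $N=2$. Otherwise, let $k$ be the largest index in $\{1,\dots,N-1\}$ with $P>2p(z_0,z_k)$. Then $P\le2p(z_k,z_N)$, so $k\le N-2$, and hence $P\le2p(z_0,z_{k+1})$. Therefore $P\le p(z_0,z_{k+1})+p(z_k,z_N)$, and the induction hypothesis applies to both terms.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{vargap}, and $C$ denotes constants depending only on $s$ and $A$. Fix $x,y$ with $K(x,y)<\infty$, and write $U=U(x,y)$, $W=W(x,y)$. We may suppose that $U<\infty$.

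Conditions (\ref{chain}) and (\ref{gap}) are preserved if we replace $K$ by $\min(K,N)$, or restrict $\omega$ to a subset. By monotone convergence we may therefore assume that $K$ is bounded, that $\omega$ is finite, and that $K(x,\cdot)$ and $K(y,\cdot)$ are bounded away from zero $\omega$-a.e. Set
\[ f(z)=\left(\frac{K(x,z)K(z,y)}{K(x,y)}\right)^{1/2}. \]

The next lemma provides a coordinate that runs from $x$ to $y$. The first step of its proof is the metric inversion of Buckley, Herron and Xie \cite{BHX}.

\begin{Lemma}\label{height}
There is a measurable function $t:\Omega\to\R$ such that
\begin{equation}\label{t1}
C^{-1}\frac{K(y,z)}{K(x,z)}\le e^{st(z)}\le\frac{K(y,z)}{K(x,z)}\qquad\text{for all } z,
\end{equation}
and, for $\omega\times\omega$-a.e. $(z,w)$,
\begin{equation}\label{t2}
K(z,w)\left(\sinh\frac{|t(z)-t(w)|}2\right)^{s}\le Cf(z)f(w).
\end{equation}
\end{Lemma}

\begin{proof}
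Let $p=d^{1/s}$, and let $D(z,w)$ be the infimum of $\sum_i p(z_{i-1},z_i)$ over all chains from $z$ to $w$. Then $D$ is symmetric, it satisfies the triangle inequality, and $0<p/A\le D\le p$. Write $|z|=D(z,y)$ and $D^*(z,w)=D(z,w)/(|z||w|)$. We claim that
\[ D^*(z_0,z_N)\le4\sum_{i=1}^N D^*(z_{i-1},z_i). \]
We may assume that $|z_0|\le|z_N|$. If $|z_i|\le2|z_0|$ for all $i$, the sum is at least $D(z_0,z_N)/(4|z_0|^2)\ge D^*(z_0,z_N)/4$. Otherwise, since $D^*(z,w)\ge\bigl||z|^{-1}-|w|^{-1}\bigr|$, the sum is at least $1/(2|z_0|)$, whereas $D^*(z_0,z_N)\le|z_0|^{-1}+|z_N|^{-1}\le2/|z_0|$. This proves the claim. It follows that
\[ p^*(z,w)=\frac{p(x,y)\,p(z,w)}{p(z,y)\,p(w,y)} \]
satisfies $p^*(z_0,z_N)\le A_1\sum_ip^*(z_{i-1},z_i)$ with $A_1=4A^3$.

Define $h_1(z)=p^*(x,z)=p(x,z)/p(y,z)$ and
\[ h_{k+1}(z)=\min\Bigl(h_k(z),\ \essinf_{w\in\Omega}\,\bigl[h_k(w)+p^*(w,z)\bigr]\Bigr). \]
These functions are measurable by Tonelli's theorem. By induction, $h_k(z)$ is at least the infimum of $\sum_ip^*(z_{i-1},z_i)$ over chains from $x$ to $z$. So the decreasing limit $h$ satisfies $h_1/A_1\le h\le h_1$, which is (\ref{t1}) for $t=\log h$.

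For each $z$ we have $h(z)\le h(w)+p^*(w,z)$ for a.e. $w$. By symmetry, $|h(z)-h(w)|\le p^*(z,w)$ for a.e. $(z,w)$, and then
\[ 2\sinh\frac{|t(z)-t(w)|}2=\frac{|h(z)-h(w)|}{\sqrt{h(z)h(w)}}\le\frac{A_1\,p^*(z,w)}{\sqrt{h_1(z)h_1(w)}}
=A_1\left(\frac{f(z)f(w)}{K(z,w)}\right)^{1/s}. \qedhere \]
\end{proof}

The weight comes from the following lemma on the real line.

\begin{Lemma}\label{weight}
Let $\nu$ be a finite Borel measure on $\R$, and let $\eta>0$. There are nondecreasing functions $\phi,\psi$ on $\R$ such that $\phi(\tau)+\psi(\tau)=\tau$, $0\le\psi\le3\nu(\R)/\eta$, and
\begin{equation}\label{growth}
\nu\bigl(\{\tau':\ \phi(\tau')\ne\phi(\tau),\ |\psi(\tau')-\psi(\tau)|\le\ell\}\bigr)\le2\eta\ell
\end{equation}
for all $\tau\in\R$ and $\ell>0$.
\end{Lemma}

\begin{proof}
Let $E$ be the union of all bounded open intervals $I$ with $\nu(I)>\eta|I|$. Any compact subset of $E$ is covered by finitely many such intervals with overlap at most two, so $|E|\le2\nu(\R)/\eta$. If the closure of a bounded interval $I$ meets $\R\setminus E$, then, enlarging $I$ slightly, we see that
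\begin{equation}\label{good}
\nu(I)\le\eta|I|.
\end{equation}
Covering subsets of $\R\setminus E$ by intervals, we deduce that $d\nu=\eta\, b\,d\tau$ on $\R\setminus E$, where $0\le b\le1$. Put $b=1$ on $E$, and define $\psi(\tau)=\int_{-\infty}^\tau b$ and $\phi(\tau)=\tau-\psi(\tau)$. Both functions are nondecreasing, and $\psi\le|E|+\nu(\R)/\eta\le 3\nu(\R)/\eta$.

Suppose that $\phi(\tau')\ne\phi(\tau)$. Then the closed interval $I$ with endpoints $\tau,\tau'$ is not contained in $E$. If a component $E'$ of $E$ meets $I$, the closure of $I\cap E'$ contains an endpoint of $E'$, so (\ref{good}) applies to $I\cap E'$. Summing over the components and adding $\nu(I\setminus E)$, we obtain
\[ \nu(I)\le\eta\int_Ib=\eta\,|\psi(\tau')-\psi(\tau)|. \]
On each side of $\tau$, the set in (\ref{growth}) is covered by an increasing sequence of such intervals, each of $\nu$-measure at most $\eta\ell$.
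\end{proof}

For real $g,h\in L^2(\omega)$, put $\E(g,h)=\langle(I-T)g,h\rangle$ and $\E(g)=\E(g,g)$. Since $\langle Tg,g\rangle\le\langle T|g|,|g|\rangle$, condition (\ref{gap}) gives
\begin{equation}\label{coercive}
\E(g)\ge\int_\Omega\eps g^2\,d\omega .
\end{equation}
In particular, the Cauchy--Schwarz inequality holds for $\E$.

\begin{Lemma}\label{near}
For $0\le g\in L^2(\omega)$,
\[ \iint(\eps(z)+\eps(w))\,K(z,w)g(z)g(w)\,d\omega(z)\,d\omega(w)\le4\,\E(g). \]
\end{Lemma}

\begin{proof}
The left side equals $2\langle Tg,\eps g\rangle=2\int\eps g^2\,d\omega-2\E(g,\eps g)$. As $\eps g\ge0$, we have $\E(\eps g)\le\int\eps^2g^2\,d\omega\le\E(g)$. Hence $|\E(g,\eps g)|\le\E(g)$, and (\ref{coercive}) finishes the proof.
\end{proof}

Write $\Lambda(z)=\Lambda_s(\eps(z))$, and let $\nu$ be the image of the measure $f^2\Lambda\,d\omega$ under $t$. Thus $\nu(\R)=U$. Given $\eta>0$, take $\phi,\psi$ from Lemma \ref{weight} and set
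\[ m(z)=e^{s\phi(t(z))/2}. \]
The following estimate is the main step.

\begin{Lemma}\label{key}
There is $\eta=\eta(s,A)>0$ such that, for $0\le g\in L^2(\omega)$,
\[ Q(g):=\iint K(z,w)\left(\frac{m(z)}{m(w)}-1\right)g(z)g(w)\,d\omega(z)\,d\omega(w)\le\frac12\,\E(g). \]
\end{Lemma}

\begin{proof}
For a pair $(z,w)$, let $\ell$, $\ell_\phi$ and $\ell_\psi$ be the absolute values of the increments of $t$, $\phi\circ t$ and $\psi\circ t$ between $z$ and $w$. Then $\ell=\ell_\phi+\ell_\psi$. By symmetry, $Q$ is the quadratic form with kernel
\[ R(z,w)=K(z,w)\bigl(\cosh(s\ell_\phi/2)-1\bigr). \]
For $\ell\le1$ we have $\cosh(s\ell_\phi/2)-1\le\ell^2\cosh(s/2)$. Define $\gamma\in(0,1)$ by $16\gamma^2\cosh(s/2)=1$, and call a pair \emph{near} if $\ell^2\le\gamma^2\max(\eps(z),\eps(w))$. On near pairs, $R\le\frac1{16}(\eps(z)+\eps(w))K$. By Lemma \ref{near}, they contribute at most $\E(g)/4$.

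On the remaining pairs, (\ref{t2}) gives $R(z,w)\le Cf(z)f(w)N(z,w)$ a.e., where
\[ N(z,w)=\begin{cases}
0,&\text{if the pair is near, or if }\ell_\phi=0,\\
\ell^{2-s},&\text{otherwise, if }\ell\le1,\\
e^{-s\ell_\psi/2},&\text{otherwise, if }\ell>1.
\end{cases} \]
Fix $z$. Split the $w$ with $\ell\le1$ into the sets $2^{-j-1}<\ell\le2^{-j}$, and those with $\ell>1$ into the sets $k\le\ell_\psi<k+1$. Using $\ell_\psi\le\ell$ and (\ref{growth}), we get
\begin{align*}
\int N(z,w)f(w)^2\Lambda(w)\,d\omega(w)
&\le C\eta\Biggl(\ \sum_{\substack{j\ge0\\2^{-j}>\gamma\sqrt{\eps(z)}}}2^{j(s-3)}+\sum_{k\ge0}(k+1)e^{-sk/2}\Biggr)\\
&\le C\eta\,\eps(z)\Lambda(z).
\end{align*}
The last step is where the three cases in the definition of $\Lambda_s$ arise. Now $N$ is symmetric, and
\[ 2f(z)g(z)f(w)g(w)\le g(z)^2f(w)^2\frac{\Lambda(w)}{\Lambda(z)}+g(w)^2f(z)^2\frac{\Lambda(z)}{\Lambda(w)}. \]
So the remaining pairs contribute at most $C\eta\int\eps g^2\,d\omega\le C\eta\,\E(g)$. Choose $\eta=1/(4C)$.
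\end{proof}

\begin{proof}[Proof of Theorem \ref{vargap}]
Fix $n\ge1$, and let $u=\sum_{j=1}^nK_j(x,\cdot)$ and $g=mu$. By our reductions, $u$, $m$ and $1/m$ are essentially bounded. Multiply the inequality $u\le Tu+K(x,\cdot)$ by $m^2u$ and integrate. This gives
\[ \E(g)\le Q(g)+\int mK(x,\cdot)\,g\,d\omega. \]
Since $m^2=e^{st}e^{-s\psi\circ t}$ and $0\le\psi\le3U/\eta$, it follows from (\ref{t1}) that
\[ m^2K(x,\cdot)^2\le K(x,y)f^2,\qquad m^{-2}K(y,\cdot)^2\le Ce^{3sU/\eta}K(x,y)f^2. \]
Recall that $W=\int f^2\eps^{-1}d\omega\le U<\infty$. By (\ref{coercive}), Lemma \ref{key} and the Cauchy--Schwarz inequality,
\[ \int\eps g^2\,d\omega\le\E(g)\le2\,\bigl(K(x,y)W\bigr)^{1/2}\Bigl(\int\eps g^2\,d\omega\Bigr)^{1/2}. \]
Thus $\int\eps g^2\,d\omega\le4K(x,y)W$. Applying the Cauchy--Schwarz inequality once more,
\[ \sum_{j=2}^{n+1}K_j(x,y)=\int g\,m^{-1}K(y,\cdot)\,d\omega\le CK(x,y)\,We^{3sU/(2\eta)}. \]
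Letting $n\to\infty$ proves the first inequality in (\ref{varest}). The second follows from $W\le U$ and $1+ve^v\le e^{2v}$ for $v\ge0$.
\end{proof}

\section{Sharpness and Green's Functions}\label{sharp}

The Green's kernels of $\R^n$ and of $\R^n_+=\{z_n>0\}$ have the form
\begin{equation}\label{explicit}
G(z,w)=|z-w|^{\alpha-n}\,\Psi\!\left(\frac{z_nw_n}{|z-w|^2}\right).
\end{equation}
For $\R^n$, $\Psi$ is a positive constant. For $\R^n_+$, with $0<\alpha\le2$ and $\alpha<n$,
\[ \Psi(v)=c_{n,\alpha}\int_0^{4v}\xi^{\alpha/2-1}(1+\xi)^{-n/2}\,d\xi\approx\min(1,v)^{\alpha/2}. \]
The same formula gives the Green's kernel of the ball $B(Re_n,R)$ if $z_n$ is replaced by $z_n-|z|^2/(2R)$, and likewise for $w_n$. It gives that of the exterior of $B(-Re_n,R)$ if $z_n$ is replaced by $z_n+|z|^2/(2R)$. For $\alpha=2$ these formulas are classical. For $\alpha<2$ see \cite{BGR} for the ball and \cite{BZ} for the Kelvin transform, which yields the other cases.

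The next lemma shows that the constant in the exponent cannot be improved even if an arbitrary factor is allowed in front.

\begin{Lemma}\label{cone}
Let $\Omega$ be $\R^n$ or $\R^n_+$, with $\alpha$ and $s$ as in Theorem \ref{schr}. There are $c,\eps_0>0$, depending only on $n$ and $\alpha$, with the following property. For each $0<\eps\le\eps_0$ there is $0\le q\in L^1_{loc}(\Omega)$ with $\|T\|\le1-\eps$ such that, if
\begin{equation}\label{MB}
\mathcal G(x,y)\le M\,G(x,y)\,e^{BG_2(x,y)/G(x,y)},\qquad x\ne y,
\end{equation}
for some finite $M,B\ge0$, then $B\ge c\,\Lambda_s(\eps)$.
\end{Lemma}

\begin{proof}
The constants $c,C,c_1,C_1$ below depend only on $n$ and $\alpha$. Let $0<r\le1/4$, choose a unit vector $\sigma^0$ with $\sigma^0_n=2r$, and let $\Sigma=\{\sigma\in S^{n-1}:|\sigma-\sigma^0|<r\}$. Let $\pi$ be surface measure on $\Sigma$, normalized to have mass $1$. We take $q(z)=a|z|^{-\alpha}$ if $z/|z|\in\Sigma$, and $q(z)=0$ otherwise. The parameters $a>0$ and $r$ are chosen below.

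Use coordinates $z=e^u\sigma$, and put $\beta=s-n+\alpha$, so that $\beta=0$ for $\R^n$ and $\beta=\alpha$ for $\R^n_+$. Apply (\ref{modify}) with $m(z)=r^{\beta/2}|z|^{(\alpha-n)/2}$. The measure becomes $\mu\,du\,d\pi$ on $\R\times\Sigma$, where $\mu>0$ is proportional to $a$. By (\ref{explicit}), the kernel becomes $k(u-u';\sigma,\sigma')$, where
\[ k(u;\sigma,\sigma')=r^{-\beta}\rho^{\alpha-n}\Psi(\sigma_n\sigma'_n/\rho^2),\qquad
\rho^2=4\sinh^2(u/2)+|\sigma-\sigma'|^2. \]
This function is even in $u$ and symmetric in $\sigma,\sigma'$. Since $r<\sigma_n<3r$ on $\Sigma$,
\begin{equation}\label{ksize}
k\approx\rho^{-s}\quad\text{if }\rho\ge r,\qquad k\approx r^{-s}(\rho/r)^{\alpha-n}\quad\text{if }\rho\le r.
\end{equation}
In particular, $k\approx|u|^{-s}$ for $r\le|u|\le1$, and $k\approx e^{-s|u|/2}$ for $|u|\ge1$.

Set $\theta=s/4$. Let $S_0$ and $S_\theta$ be the operators on $L^2(\pi)$ with the symmetric kernels
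\[ \int_\R k\,du\qquad\text{and}\qquad\int_\R e^{\theta u}k\,du=\int_\R\cosh(\theta u)\,k\,du, \]
and put
\[ I_r=\int_r^1u^{-s}\,du,\qquad J_r=\int_r^1u^{2-s}\,du. \]
Note that $I_r\ge cr^{1-s}\ge c$.

\smallskip
\emph{Step 1: the norms of $S_0$ and $S_\theta$.} By (\ref{ksize}), the kernel of $S_0$ is at least $cI_r$, so $\|S_0\|\ge cI_r$. The kernel of $S_\theta-S_0$ is at least $cJ_r$. For $0<\gamma<1$,
\[ \sup_\sigma\iint_{\rho<\gamma r}k\,du\,d\pi(\sigma')\le Cr^{n-\alpha-s}\,r^{1-n}(\gamma r)^\alpha=C\gamma^\alpha r^{1-s}. \]
Fix $\gamma=\gamma(n,\alpha)$ so small that this is at most $\frac12\|S_0\|$. For this $\gamma$,
\[ \int_{\rho\ge\gamma r}k\,du\le C\int_\R\bigl(r+|\sinh(u/2)|\bigr)^{-s}du\le CI_r. \]
By Schur's test, $S_0$ and $S_\theta$ are bounded, $\|S_0\|\approx I_r$, and
\begin{equation}\label{rows}
\sup_\sigma\iint k\,du\,d\pi(\sigma')\le CI_r.
\end{equation}
Moreover, for $\varphi\ge0$ with $\|\varphi\|_{L^2(\pi)}=1$,
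\[ \langle S_0\varphi,\varphi\rangle\le\tfrac12\|S_0\|+CI_r\Bigl(\int\varphi\,d\pi\Bigr)^2. \]
If $\langle S_0\varphi,\varphi\rangle\ge\frac34\|S_0\|$, it follows that $\int\varphi\,d\pi\ge c$, and so $\langle(S_\theta-S_0)\varphi,\varphi\rangle\ge cJ_r$. Taking a nonnegative maximizing sequence for $S_0$, we conclude that
\begin{equation}\label{gain}
\|S_\theta\|\ge\left(1+c_1J_r/I_r\right)\|S_0\|.
\end{equation}

\smallskip
\emph{Step 2: the choice of parameters.} The ratio $J_r/I_r$ is continuous and positive. It tends to $0$ as $r\to0$, because $s\ge1$ makes $I_r\to\infty$. Hence, if $\eps_0<1/2$ is small enough, we can choose $r$ with $c_1J_r/I_r=2\eps$. Since $J_r\ge r^2I_r$, we have $r\le C\sqrt\eps$. Decreasing $\eps_0$ if necessary, we get $J_r\ge c\,\eps\Lambda_s(\eps)$, that is, $I_r\ge c\Lambda_s(\eps)$.

Choose $a$ so that $\mu\|S_0\|=1-\eps$. Young's inequality in the variable $u$ gives $\|T\|\le\mu\|S_0\|=1-\eps$. Also, by (\ref{gain}),
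\begin{equation}\label{super}
\mu\|S_\theta\|\ge(1-\eps)(1+2\eps)>1,\qquad \mu^{-1}\ge cI_r\ge c\Lambda_s(\eps).
\end{equation}

\smallskip
\emph{Step 3: the lower bound for $B$.} Let $k_j(u;\sigma,\sigma')$ be the iterated kernels, so that
\[ k_2(u;\sigma,\sigma')=\mu\iint k(u-v;\sigma,\sigma'')\,k(v;\sigma'',\sigma')\,dv\,d\pi(\sigma''). \]
Let $|u|\ge2$. By (\ref{ksize}), the region where $|v|\ge1$ and $|u-v|\ge1$ contributes at most $C\mu|u|e^{-s|u|/2}$. By (\ref{rows}), the rest contributes at most $C\mu I_re^{-s|u|/2}\le Ce^{-s|u|/2}$. Therefore
\[ k_2/k\le C_1(\mu|u|+1),\qquad|u|\ge2. \]

Suppose that (\ref{MB}) holds and that $BC_1\mu<s/4$. Then $e^{\theta u}\sum_jk_j$ decays exponentially in $|u|\ge2$, uniformly in $\sigma,\sigma'$. Hence there is $M'<\infty$ such that
\[ \sum_{j\ge1}\int_\R e^{\theta u}k_j\,du\le M'+e^{2\theta}\sum_{j\ge1}\int_\R k_j\,du\qquad\text{on }\Sigma\times\Sigma. \]
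The $j$-th term on the left is the kernel of $\mu^{j-1}S_\theta^j$. The sum on the right is the kernel of $\sum_j\mu^{j-1}S_0^j$, which is a bounded operator since $\mu\|S_0\|<1$. All these kernels are nonnegative, so the powers of $\mu S_\theta$ are uniformly bounded. As $S_\theta$ is self-adjoint, this contradicts (\ref{super}). Thus $B\ge s/(4C_1\mu)\ge c\Lambda_s(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schr}]
We begin with the upper bounds. In case (1), $G$ has exponent $n-\alpha$ with $A=1$. In case (2), let $\delta$ be the distance to $\partial\Omega$. Then
\[ G(z,w)\approx\frac{\delta(z)^{\alpha/2}\delta(w)^{\alpha/2}}{|z-w|^{n-\alpha}\,(|z-w|+\delta(z)+\delta(w))^{\alpha}}. \]
For the half-space this follows from (\ref{explicit}). For bounded $C^{1,1}$ domains it is proved in \cite{Z} when $\alpha=2$, and in \cite{CS}, \cite{Ku} when $\alpha<2$. After the modification with $m=\delta^{\alpha/2}$, the function $d^{1/n}$ is comparable to
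\[ p(z,w)=|z-w|^{1-\vartheta}(|z-w|+\delta(z)+\delta(w))^\vartheta,\qquad\vartheta=\alpha/n. \]
Given a chain, put $L=\sum_i|z_{i-1}-z_i|$ and $\delta_0=\delta(z_0)$. Then $p(z_0,z_N)\le L^{1-\vartheta}(2L+2\delta_0)^\vartheta$. If $\delta_0\le2L$, this is at most $6L\le6\sum_ip(z_{i-1},z_i)$. If $\delta_0>2L$, then $\delta(z_i)\ge\delta_0/2$ for all $i$, and
\[ \sum_ip(z_{i-1},z_i)\ge\delta_0^\vartheta L^{1-\vartheta}\ge\tfrac13\,p(z_0,z_N). \]
So the modified kernel has exponent $n$. In both cases, Theorem \ref{vargap} with $\eps\equiv1-\lambda$ gives $C_\Omega(\lambda)\le C\Lambda_s(1-\lambda)$.

For the lower bounds, note first that $C_\Omega(\lambda)\ge1$. To see this, use $\mathcal G\ge G+G_2$, take for $q$ a multiple of the indicator of a ball in $\Omega$, and let the multiple tend to $0$. It remains to consider $\lambda$ close to $1$. For $\R^n$ and $\R^n_+$ the bound is Lemma \ref{cone}.

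Let $\Omega$ be a bounded $C^{1,1}$ domain. We claim that $C_{\R^n_+}(\lambda')\le C_\Omega(\lambda)$ whenever $\lambda'<\lambda$. Taking $1-\lambda'=2(1-\lambda)$ then finishes the proof. The constant $C_\Omega(\lambda)$ is invariant under similarities. By the interior and exterior ball conditions, for each $R$ there is a domain $\Omega_R$ similar to $\Omega$ that contains $B(Re_n,R)$ and is disjoint from $B(-Re_n,R)$. The function $\Psi$ is increasing and concave, with $\Psi(0)=0$. So domain monotonicity and the formulas following (\ref{explicit}) show that $G_{\Omega_R}/G_{\R^n_+}\to1$ as $R\to\infty$, uniformly over pairs of distinct points in any compact subset of $\R^n_+$.

Let $q$ have compact support in $\R^n_+$, with $\|T\|\le\lambda'$. For large $R$, the operator associated with $q$ and $\Omega_R$ has norm at most $\lambda$. Each of its iterated kernels converges pointwise to the corresponding kernel for $\R^n_+$. By Fatou's lemma, (\ref{green}) holds in $\R^n_+$ with $C=C_\Omega(\lambda)$. Monotone convergence removes the assumption on the support of $q$, and the claim follows.
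\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa\ge1$ and $s=1+\log_2\kappa$. The assertion is that $C(\kappa,\lambda)\approx\Lambda_s(1-\lambda)$. The upper bound follows from Lemma \ref{frink} and Theorem \ref{vargap}. For the lower bound, choose an integer $n>s$ and put $\alpha=n-s$. By convexity, the Riesz kernel $c_{n,\alpha}|x-y|^{-s}$ is quasi-metric with constant $2^{s-1}=\kappa$. Hence $C(\kappa,\lambda)\ge C_{\R^n}(\lambda)$, and Theorem \ref{schr} applies.

Let $1/2\le\kappa<1$. From (\ref{qm}) we get $d(x,y)\le\frac\kappa{1-\kappa}d(y,y)$ and $d(y,y)\le2\kappa\, d(x,y)$. By symmetry, all values of $d$ are comparable. After a modification with constant $m$, we may assume that $K\approx1$. Then $K_2/K\approx\omega(\Omega)\approx\|T\|$, and for $j\ge2$,
\[ K_j(x,y)=\langle T^{j-2}K(x,\cdot),K(y,\cdot)\rangle\le C\|T\|^{j-1}. \]
Consequently, with $C=C(\kappa)\ge1$,
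\[ \log\frac HK\le\log\Bigl(1+\frac{C\|T\|}{1-\|T\|}\Bigr)\le C\log\frac1{1-\|T\|}\le C\|T\|\log\frac e{1-\lambda}. \]
This is the upper bound. For the lower bound, take $K\equiv1$ and $\omega(\Omega)=\lambda$. Then $H=(1-\lambda)^{-1}$ and $K_2=\lambda$, so
\[ C(\kappa,\lambda)\ge\frac1\lambda\log\frac1{1-\lambda}\ge\frac12\log\frac e{1-\lambda}. \qedhere \]
\end{proof}

\section{Further Results on Quasi-metric Kernels}\label{further}

When $\|T\|=1$, the series $H$ may converge or diverge even if $K_2$ is finite; see \cite{FNV}. For $s<3$, Theorem \ref{vargap} decides which case occurs. Let $W_*(x,y)$ be the infimum of $W(x,y)$ over all gap functions, with $W_*=\infty$ if there are none.

\begin{Cor}\label{critical}
Suppose that $K$, or a modification of $K$, has exponent $s<3$ with constant $A$. This holds in particular if $K$ is quasi-metric with $\kappa<4$. Then there is $C=C(s,A)$ such that
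\[ K\,(1+W_*)\le H\le K\,e^{CW_*}. \]
Thus $H(x,y)<\infty$ if and only if there is a gap function $\eps$ with
\[ \int_\Omega K(x,z)K(z,y)\,\eps(z)^{-1}\,d\omega(z)<\infty. \]
\end{Cor}

\begin{proof}
Since $U=W$ for $s<3$, the upper bound is Theorem \ref{vargap}. For the lower bound, suppose that $H(x,y)<\infty$. We have
\begin{equation}\label{resolvent}
\int H(x,\cdot)K(y,\cdot)\,d\omega=\int H(y,\cdot)K(x,\cdot)\,d\omega=H(x,y)-K(x,y),
\end{equation}
so $H(x,\cdot)$ and $H(y,\cdot)$ are finite a.e. Put
\[ u=\sqrt{H(x,\cdot)H(y,\cdot)},\qquad v=\sqrt{K(x,\cdot)K(y,\cdot)}. \]
The identity $H(x,\cdot)=TH(x,\cdot)+K(x,\cdot)$, its analogue for $y$, and the Cauchy--Schwarz inequality give $Tu+v\le u$. Let $\eps=v/u$ where $u<\infty$, and $\eps=1$ elsewhere. By Schur's test,
\[ \int g\,Tg\,d\omega\le\int\frac{Tu}{u}\,g^2\,d\omega\le\int(1-\eps)g^2\,d\omega \]
for $g\ge0$, so $\eps$ is a gap function. Finally, $K(x,y)W(x,y)=\int uv\,d\omega$. By the Cauchy--Schwarz inequality and (\ref{resolvent}), this is at most $H(x,y)-K(x,y)$.
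\end{proof}

The restriction on $\kappa$ is sharp for the upper estimate in Corollary \ref{critical}. Indeed, $W_*\le(1-\|T\|)^{-1}K_2/K$ when $\|T\|<1$. So for $\kappa\ge4$, Theorem \ref{main} rules out $H\le Ke^{CW_*}$ with $C=C(\kappa)$.

Next we consider the minimal positive solution $u_0=1+\sum_{j\ge1}T^j1$ of $u=Tu+1$. The following corollary improves the upper estimate in \cite[Theorem 3.1]{FNV}, from which we borrow the device of adding a point.

\begin{Cor}
Under the hypotheses of Theorem \ref{vargap},
\[ u_0\le\exp\bigl(C\,T(\Lambda_s\circ\eps)\bigr),\qquad C=C(s,A). \]
\end{Cor}

\begin{proof}
Fix $x$. By monotone convergence we may replace $\Omega$ by $\{z:d(x,z)\le N\}$, with $N\ge d(x,x)$. By (\ref{chain}), $d\le L$ on this set for some $0<L<\infty$. Adjoin a point $y$ of measure zero, with $d(y,z)=L$ for all $z$, including $z=y$. Condition (\ref{chain}) persists, since every chain through $y$ has a link of the maximal length $L$. Now $H(x,y)/K(x,y)=u_0(x)$ and $U(x,y)=T(\Lambda_s\circ\eps)(x)$, so Theorem \ref{vargap} applies.
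\end{proof}

\begin{Rem}{\rm
The lower estimate in (\ref{fnv}) holds under a domination principle alone \cite{GV}. The upper estimate does not. Let $K$ be the Green's kernel of $1-d^2/du^2$ on a circle of length $5L$, where $L\ge1$. It satisfies the domination principle with constant $1$. Also $\int K(z,w)\,dw=1$, and
\[ \tfrac12e^{-\mathrm{dist}(z,w)}\le K(z,w)\le Ce^{-\mathrm{dist}(z,w)} \]
with an absolute constant $C$. Let $x,y$ divide the circle into arcs of lengths $2L$ and $3L$, and let $\omega$ be $3/4$ times arc length on the longer arc. Then $\|T\|\le3/4$.

If $z$ lies at distance $a$ from $x$ along the longer arc, then
\[ \mathrm{dist}(x,z)+\mathrm{dist}(z,y)\ge2L+\min(L,\,2a,\,2(3L-a)). \]
Hence $K_2(x,y)\le Ce^{-2L}\le CK(x,y)$. On the other hand, keeping only the chains that move monotonically along the longer arc, we find
\[ H(x,y)\ge\tfrac12e^{-3L}\sum_{j\ge0}\frac{(9L/8)^j}{j!}\ge c\,e^{L/8}K(x,y). \]
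So $H/K\to\infty$ as $L\to\infty$, while $K_2/K$ stays bounded and $\|T\|\le 3/4$.}
\end{Rem}

\end{document}
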